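\documentclass[a4paper,11pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{corintro}[thmintro]{Corollary}
\newtheorem*{conj}{Conjecture}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fQ}{\mathfrak{Q}}
\DeclareMathOperator{\Gal}{Gal}
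\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Kum}{Kum}

\title{On torsion points and Darmon's refined conjecture for Heegner points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the integral order of vanishing conjecture for Heegner points, formulated by Darmon in 1992, is false. We give explicit examples in which it fails at the primes $2$ and $3$, in each case because of a rational torsion point. For conductors that are products of split primes, and in particular over the Hilbert class field, we then prove that torsion is the only cause of failure: the conjecture holds once the order of the torsion subgroup is inverted. This result needs no hypothesis on Galois images, reduction types or Tamagawa numbers, and it includes both $p=2$ and Eisenstein primes.
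\end{abstract}

\tableofcontents

\section{Introduction}

{\sffamily\bfseries Background and main results}\quad
Mazur and Tate \cite{MT} predicted that the modular symbols of an elliptic curve, assembled into an element of an integral group ring, lie in a power of the augmentation ideal that is governed by the Mordell--Weil rank. Darmon \cite{Darmon} formulated a counterpart of this prediction for Heegner points, and we begin by recalling it.

Let $E/\Q$ be an elliptic curve of conductor $N$ and $\varphi\colon X_0(N)\to E$ a modular parametrisation with $\varphi(\infty)=0$. Let $K$ be an imaginary quadratic field of discriminant $D<-4$ and class number $h_K$ in which every prime divisor of $N$ splits, and fix an ideal $\n$ with $\mathcal O_K/\n\cong\Z/N\Z$. For a square-free integer $m\geq1$ prime to $ND$ we write $\mathcal O_m$ for the order of conductor $m$, $K_m$ for its ring class field and $\Gamma_m$ for $\Gal(K_m/K)$. The isogeny $\mathbb C/\mathcal O_m\to\mathbb C/(\n\cap\mathcal O_m)^{-1}$ defines, via $\varphi$, a Heegner point $\alpha_m\in E(K_m)$.

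Fix one such integer $S$ and let $I$ be the augmentation ideal of $\Z[\Gamma_S]$. For $P,P'\in E(K_S)$ set
\[
\theta_S(P,P')=\sum_{\sigma,\sigma'\in\Gamma_S}\sigma P\otimes\sigma'P'\otimes\sigma\sigma'^{-1}\ \in\ E(K_S)^{\otimes2}\otimes\Z[\Gamma_S].
\]
We say that this element \emph{vanishes to order $n$ over} a ring $Z$ if it maps to zero in the module $E(K_S)^{\otimes2}\otimes(\Z[\Gamma_S]/I^n)\otimes Z$. The condition is empty for $n\le0$. Darmon's element is $\theta'(E,S)=\theta_S(y_S^+,y_S^-)$, where the `regularised Heegner points' $y_S^\pm$ are sums of the form $\sum_{m\mid S}\pm\alpha_m$. The signs will play no role here, and one has $y_1^\pm=\alpha_1$.

\begin{conj}[{Darmon \cite[\S\,2]{Darmon}}]
Let $r$ be the rank of $E(K)$. Then $\theta'(E,S)$ vanishes to order $r-1$ over $\Z$.
\end{conj}

Using Kolyvagin's derivative classes, Darmon proved this when $S$ is a product of inert primes, after inverting a finite set of primes. That set contains $2$, $3$, the divisors of Tamagawa numbers and the primes $p$ for which the $p$-adic representation of $E$ is not surjective. The conjecture has since been developed further by Bertolini and Darmon \cite{BD} and, for forms of higher weight, by Longo and Vigni \cite{LV}. Very recently, Castella and Sano \cite{CS} have studied refined conjectures of this type by means of an equivariant Iwasawa theory of Heegner points at good ordinary primes.

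Our first result decides the conjecture as it was stated. We label curves as in \cite{Cremona} and use their optimal parametrisations.

\begin{thmintro}\label{thmA}
Darmon's conjecture is false. More precisely, let $(E,K,p)$ be one of
\[
(\mathrm{65a1},\ \Q(\sqrt{-311}),\ 2),\qquad(\mathrm{91b1},\ \Q(\sqrt{-66}),\ 3).
\]
Then $r\geq2$, but for a suitable choice of $\n$ the element $\theta'(E,1)$ does not vanish to order $1$ over $\F_p$.
\end{thmintro}

In both examples the trace of $\alpha_1$ to $K$ is a non-zero torsion point. It is therefore natural to ask which primes really have to be inverted, and most of this article is devoted to that question. We write $a_\ell$ for the trace of Frobenius of $E$ at $\ell$, and $r_p\geq r$ for the corank of the $p^\infty$-Selmer group of $E$ over $K$.

\begin{thmintro}\label{thmB}
Let $p$ be a prime that satisfies both of the following conditions.
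\begin{itemize}
\item[(i)] $E(K)[p]=0$.
\item[(ii)] $p\nmid\gcd(\ell+1,a_\ell)$ for every prime $\ell\mid S$ that is inert in $K$.
\end{itemize}
Then $\theta_S(P,P')$ vanishes to order $r_p-1$ over $\Z_p$ for all $P$ and $P'$ in the $\Z[\Gamma_S]$-module generated by the points $\alpha_m$ with $m\mid S$.
\end{thmintro}

Since $E(K_S)$ is finitely generated, this has the following consequence.

\begin{corintro}\label{corC}
If every prime divisor of $S$ splits in $K$, and in particular if $S=1$, then Darmon's conjecture holds over $\Z[1/t]$, where $t=|E(K)_{\mathrm{tors}}|$.
\end{corintro}

Theorem \ref{thmA} shows that $\Z[1/t]$ cannot be replaced here by $\Z$, or by $\Z[1/2]$. Theorem \ref{thmB} allows $p$ to divide $2ND h_K$ or a Tamagawa number, $E[p]$ to be reducible and $E$ to have complex multiplication. We know of no earlier result on the conjecture at $p=2$ or at an Eisenstein prime.

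Two questions are not answered here. We do not know whether condition (ii) can always be removed, and because of it Theorem \ref{thmB} does not contain Darmon's theorem. Nor do we know whether, at primes dividing $t$, the conjecture becomes true when $E(K_S)$ is replaced by its torsion-free quotient.

\medskip\noindent
{\sffamily\bfseries The method}\quad
We show that the tensor square of the Heegner class is an integral multiple of the adjugate of a matrix that represents a Selmer complex. This is checked at each prime of height one of a power series ring over a group ring. The comparison of an Euler system with the determinant of a Selmer complex over such rings is due to Bullach and Burns \cite{BB}. So is the observation that, at primes containing $p$, it suffices to control a Selmer group at the generic point of a power series ring in characteristic $p$. (See \cite{BH} for the resulting progress on the conjectures of Mazur and Tate.) Their theory assumes residual irreducibility and an Euler system defined along a $\Z_p$-power extension in which no finite place splits completely, and neither is available to us.

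We obtain the power series variables instead from sequences of auxiliary primes, in the manner of Sweeting \cite{Sweeting}, and we take no Kolyvagin derivatives. Selmer groups are made smaller by showing that a given class does not deform to first order in a suitable new variable. The obstruction is a Frobenius element in a Heisenberg extension, and we vary it by commutators. This device goes back to R\'edei, and is used for Cassels--Tate pairings by Smith \cite{Smith} and Morgan \cite{Morgan}. The proof of Theorem \ref{thmA} rests on the translation of Heegner points by cusps, as in Birch's lemma \cite{Birch}.

\medskip\noindent
{\sffamily\bfseries Overview of contents}\quad
In \S\,\ref{sec:alg} we collect the linear algebra that we need, and in \S\,\ref{sec:complexes} we construct the Selmer complexes and Heegner classes. The choice of auxiliary primes is made in \S\,\ref{sec:deform}, and Theorem \ref{thmB} is deduced in \S\,\ref{sec:proofB}. Theorem \ref{thmA} is proved in \S\,\ref{sec:proofA}, which is independent of the other sections.

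\section{Algebraic preliminaries}\label{sec:alg}

Let $R$ be a commutative local ring. We call a complex $C$ of $R$-modules \emph{square} if it is isomorphic in $D(R)$ to a complex $R^n\xrightarrow{M}R^n$ placed in degrees $1$ and $2$, with $n\geq1$. All tensor products of complexes are derived. For an $R$-algebra $B$ we identify $H^1(C\otimes B)$ and $H^2(C\otimes B)^*=\Hom_B(H^2(C\otimes B),B)$ with the modules of column vectors and row vectors, respectively, that are annihilated by $M$. The \emph{corank} of $C$ at a prime with residue field $\kappa$ is $\dim_\kappa H^1(C\otimes\kappa)$.

\begin{defn}
Let $a\in H^1(C\otimes B)$ and $b\in H^2(C\otimes B)^*$. An element $u\in B$ is a \emph{multiplier} for $(a,b)$ if there is an equality of matrices $ab=u\cdot\adj(M)$.
\end{defn}

Multiplying this equality by $M$ gives $u\det(M)=0$. It follows that the multipliers do not change if one adds a summand $R\xrightarrow{1}R$ to $C$, whilst a change of bases scales them by a unit of $R$. Up to such a unit, they are therefore independent of $M$. They are also preserved by homomorphisms of $R$-algebras.

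\begin{lem}\label{lem:alg}
The following claims are valid.
\begin{itemize}
\item[(i)] If $C$ has corank at most one at the maximal ideal, then every pair $(a,b)$ over $R$ has a multiplier in $R$.
\item[(ii)] Let $f\colon C_1\to C_2$ be a morphism of square complexes whose cone is square, with a matrix of determinant $\delta$. Let $B$ be an $R$-algebra in which $\delta$ is invertible, and take $a\in H^1(C_1\otimes B)$ and $b\in H^2(C_2\otimes B)^*$. Then $(a,f^*b)$ and $(\delta f_*a,b)$ have the same multipliers, up to a unit of $R$.
\item[(iii)] Let $R=\Z_p[G]$ for a finite abelian $p$-group $G$, with augmentation ideal $I_G$. If $C$ has corank at least $s$ at $I_G$, then the entries of $\adj(M)$ lie in $I_G^{s-1}$.
\end{itemize}
\end{lem}

\begin{proof}
In (i) we can take $n=1$, so that $\adj(M)=1$. In (ii) we can assume that $C_2$ has matrix $M_2=\left(\begin{smallmatrix}M_1&Y\\0&M_3\end{smallmatrix}\right)$ with $\det(M_3)=\delta$, and that $f$ is the obvious inclusion. Then $b=(b_1,-b_1YM_3^{-1})$ with $b_1=f^*b$, and the claim follows by comparing
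\[
\delta(f_*a)b=\begin{pmatrix}\delta ab_1&-ab_1Y\adj M_3\\0&0\end{pmatrix},\qquad
\adj M_2=\begin{pmatrix}\delta\adj M_1&-(\adj M_1)Y\adj M_3\\0&\det(M_1)\adj M_3\end{pmatrix}.
\]
In (iii), a change of basis over $\Z_p$ ensures that $s$ columns of $M$ have entries in $I_G$, and every minor of size $n-1$ involves at least $s-1$ of these columns.
\end{proof}

\section{Heegner points and Selmer complexes}\label{sec:complexes}

Until the end of \S\,\ref{sec:proofB} we assume the conditions of Theorem \ref{thmB}. We write $T$ for the $p$-adic Tate module of $E$, fix a basis of $\Z_p(1)$ and a complex conjugation $c\in G_\Q$, and set $\bar g=cgc$. We write $\xi\mapsto\xi^\#$ for the involution of a group ring that inverts group elements.

\subsection{An initial reduction}

For each prime $\ell$ that splits in $K$ choose a prime $\lambda$ above it, with Artin symbol $\sigma_\lambda$. If $m\ell$ is square-free and prime to $ND$, then $[K_{m\ell}:K_m]$ is $\ell-1$ or $\ell+1$, and $\Tr_{K_{m\ell}/K_m}\alpha_{m\ell}$ is $(a_\ell-\sigma_\lambda-\sigma_\lambda^{-1})\alpha_m$ or $a_\ell\alpha_m$, according as $\ell$ is split or inert \cite[\S\,3]{PR}. Set
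\[
\beta_m=\sum_d\mu(d)\Big(\prod_{\ell\mid d}\sigma_\lambda\Big)\alpha_{m/d},
\]
where $d$ runs over the divisors of $m$ that are products of split primes. Then
\begin{equation}\label{eq:norm}
\Tr_{K_{m\ell}/K_m}\beta_{m\ell}=e_\ell\,\beta_m,\qquad
e_\ell=\begin{cases}a_\ell-\ell\sigma_\lambda-\sigma_\lambda^{-1}&\text{if $\ell$ is split,}\\ a_\ell&\text{if $\ell$ is inert.}\end{cases}
\end{equation}

\begin{lem}
It is enough to prove Theorem \ref{thmB} in the case that $P=P'=\beta_S$ and $p\mid[K_\ell:K_1]$ for every prime $\ell\mid S$.
\end{lem}

\begin{proof}
The points $\beta_m$ with $m\mid S$ generate the same module as the points $\alpha_m$, and one has $\theta_S(\xi P,\xi'P')=\xi^\#\xi'\theta_S(P,P')$. We can therefore assume $P=\beta_m$ and $P'=\beta_{m'}$. Put $d=\gcd(m,m')$. The map $\Z[\Gamma_d]\to\Z[\Gamma_S]$ that sends a group element to the sum of its lifts is $\Z[\Gamma_S]$-linear, and so respects powers of augmentation ideals. The element $\theta_S(\beta_m,\beta_{m'})$ is $[K_S:K_mK_{m'}]$ times the image under this map of $\theta_d(\Tr_{K_m/K_d}\beta_m,\Tr_{K_{m'}/K_d}\beta_{m'})$, and by \eqref{eq:norm} the latter is a multiple of $\theta_d(\beta_d,\beta_d)$. This gives the first reduction.

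If $\ell\mid S$ and $p\nmid[K_\ell:K_1]$, then $\Z_p[\Gamma_S]\to\Z_p[\Gamma_{S/\ell}]$ is bijective modulo every power of the augmentation ideal, and it sends $\theta_S(\beta_S,\beta_S)$ to a multiple of $\theta_{S/\ell}(\beta_{S/\ell},\beta_{S/\ell})$. This gives the second.
\end{proof}

From now on we assume that we are in this case. In particular $p\nmid S$, and for every inert $\ell\mid S$ both $a_\ell$ and $|E(\F_{\ell^2})|=(\ell+1)^2-a_\ell^2$ are prime to $p$. Let $L$ be the maximal $p$-extension of $K$ in $K_S$, and set $G=\Gal(L/K)$ and $R_0=\Z_p[G]$.

\subsection{Levels}

Fix a finite set $\Sigma_0$ of finite places of $K$ that is stable under $c$, is prime to $S$, generates the class group, and consists of the places above $Np$ together with some split places.

We also fix a non-principal ultrafilter on $\mathbb N$. Limits over $j$, and the phrase `almost all $j$', always refer to it. Let $\GG=\prod_{j\in\mathbb N}G_K$, regarded as an abstract group that contains $G_K$ diagonally. It acts on $T$ and on $L$ by taking limits.

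\begin{defn}
A \emph{direction} is a sequence $(\ell_j,\ell'_j,\psi_j)_j$ for which there are integers $k_j$ with $\lim_jk_j=\infty$ such that
\begin{itemize}
\item[(i)] for almost all $j$, the primes $\ell_j\ne\ell'_j$ are congruent to $1$ modulo $p^{k_j}$, are prime to $S$ and $\Sigma_0$, and split completely in $L$;
\item[(ii)] for almost all $j$, the homomorphism $\psi_j\colon\Gamma_{\ell_j\ell'_j}\to\Z/p^{k_j}$ is surjective on the inertia groups at both $\ell_j$ and $\ell'_j$;
\item[(iii)] the $p$-adic limits $\lim_ja_{\ell_j}$ and $\lim_ja_{\ell'_j}$ are both different from $2$.
\end{itemize}
A \emph{level} is a list $\cL$ of $n\geq0$ directions whose $2n$ primes are distinct for almost all $j$.
\end{defn}

Given a level, let $Q_j$ be the product of these $2n$ primes and $\Sigma_j$ the union of $\Sigma_0$ with the places above $SQ_j$. (Here $j\geq1$.) We write $\Sigma$ for the set comprising $\Sigma_0$, the places above $S$ and the $4n$ sequences of auxiliary places. Set
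\[
R=R_0[\![X_1,\dots,X_n]\!],\qquad\Psi_j(g)=g|_L\cdot\prod_{i=1}^n(1+X_i)^{\psi_{i,j}(g)},
\]
where $\psi_{i,j}$ belongs to the $i$-th direction, and let $\m$ be the maximal ideal of $R$. For each $k$, and almost all $j$, this defines a character $\Psi_j\colon G_K\to(R/\m^k)^\times$. In the limit we obtain $\Psi\colon\GG\to R^\times$, and $\Psi(\bar g)=\Psi(g)^{-1}$. For each $i$ we use inertia at the $i$-th direction to choose $\tau_i\in\GG$ that acts trivially on $T$ and has $\Psi(\tau_i)=1+X_i$.

For $v\in\Sigma$ we fix a decomposition group, a Frobenius element $\phi_v\in\GG$ and, if $v\notin\Sigma_0$, a generator $\tau_v\in\GG$ of tame inertia. We call the level \emph{generic} if $n\geq2$ and $\Psi(\phi_v)$ has infinite order for every split place $v$ that lies in $\Sigma_0$ or divides $S$. This property is preserved when directions are added.

In the next result $\Kum_y$ denotes the Kummer cocycle of $y\in K^\times$.

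\begin{lem}\label{lem:direction}
Suppose given a level, finite Galois extensions $F_j/\Q$, and elements $g,g'\in\GG$ that act trivially on $L$ and $\Z_p(1)$ and have trace different from $2$ on $T$. Assume that $g^{-1}g'$ is either
\begin{itemize}
\item[(a)] the commutator of two elements that act trivially on $\Z_p(1)$, or
\item[(b)] the $h_K$-th power of an element that acts trivially on $\Z_p(1)$.
\end{itemize}
Then one can add a direction with the following properties for almost all $j$. There are places of $\overline\Q$ above $\ell_j$ and $\ell'_j$ whose Frobenius elements agree with $g_j$ and $g'_j$ on $F_j$, and on whose inertia groups $\psi_j$ is the tame character and its negative, respectively. For every $\Sigma_j$-unit $y$, the value of $\psi_j$ on the ideal $(y)$ is $\pm\Kum_{y/\bar y}(g_j^{-1}g'_j)$. In case (a), $\psi_j$ is trivial on the decomposition groups at $\Sigma_j$.
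\end{lem}

\begin{proof}
Choose $k_j\to\infty$ such that the $j$-th components of all of the elements mentioned fix $\mu_{p^{k_j}}$. Enlarge $F_j$ so that it contains $L$, $E[p^j]$ and the $p^{k_j}$-th roots of all $\Sigma_j$-units. By the Cebotarev density theorem we can choose places with the required Frobenius elements that lie above distinct new split primes $\lambda\mid\ell_j$ and $\lambda'\mid\ell'_j$.

Since $\Sigma_j$ generates the class group, $\Gamma_{\ell_j\ell'_j}$ is the quotient of $\F_\lambda^\times\times\F_{\lambda'}^\times\times\Z^{\Sigma_j}$ by the elements $(y/\bar y,\,y/\bar y,\,\mathrm{div}\,y)$ with $y$ a $\Sigma_j$-unit. On $(y/\bar y,y/\bar y)$, the difference of the $p^{k_j}$-th power residue symbols at $\lambda$ and $\lambda'$ takes the value $-\Kum_{y/\bar y}(g_j^{-1}g'_j)$. In case (a) this is zero, and we extend the difference by zero on $\Z^{\Sigma_j}$. In case (b), since $\mathcal O_K^\times=\{\pm1\}$, it is $h_K$ times a homomorphism on the subgroup of principal divisors in $\Z^{\Sigma_j}$. That subgroup has index $h_K$, and so an extension again exists. After a possible change of sign this gives $\psi_j$.
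\end{proof}

\begin{lem}\label{lem:generic}
The representation $T\otimes\Q_p$ of $G_K$ is absolutely irreducible, and $[G_K,G_K]$ contains an element $g_0$ whose trace on $T$ is not $2$. Generic levels exist.
\end{lem}

\begin{proof}
The primes that ramify in $K$ do not divide $N$, so $E$ does not have complex multiplication by an order of $K$. Hence $\mathrm{End}_K(E)=\Z$ and the first claim follows from \cite{Faltings}. If $[G_K,G_K]$ acted by unipotent matrices, then its fixed space would be non-zero and $G_K$-stable, so that $G_K$ would act through an abelian group. This proves the second claim.

For each split $v$ that lies in $\Sigma_0$ or divides $S$, let $y_v$ generate $v^{h_K}$. Since $y_v/\bar y_v$ is not a root of unity, its Kummer cocycle restricts to a non-zero homomorphism $G_{K(\mu_{p^\infty})}\to\Z_p(1)$. We can thus choose $\gamma\in G_{K(\mu_{p^\infty})}$ on which none of these finitely many homomorphisms vanishes. Let $e$ be a positive multiple of $h_K|G|$ that is so divisible that $g_0\gamma^e$ has trace different from $2$. Apply Lemma \ref{lem:direction} to the empty level with $(g,g')=(g_0,g_0\gamma^e)$, and then once more with $g=g'=g_0$. The resulting level is generic.
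\end{proof}

\subsection{Patched cochains}\label{sec:patched}

Fix a level. Let $\TT$ and $\TT'$ denote $T\otimes R$ with Galois action twisted by $\Psi^{-1}$ and $\Psi$, respectively. The Weil pairing gives a perfect pairing $\TT\times\TT'\to R(1)$. If $\mathbb A$ is $\TT$, $\TT'$ or $R(1)$, we set
\[
\sC(\mathbb A)=\varprojlim_k\ \prod_j{}^{\mathrm{ult}}\ C^\bullet(G_{K,\Sigma_j},\mathbb A/\m^k\mathbb A),
\]
where $\prod^{\mathrm{ult}}$ is the ultraproduct and $C^\bullet$ denotes continuous cochains (cf.\ \cite{Sweeting}). We define local complexes $\sC_v(\mathbb A)$ for $v\in\Sigma$ in the same way, and write $\sC_{\mathrm c}(\mathbb A)$ for the mapping fibre of $\sC(\mathbb A)\to\bigoplus_{v\in\Sigma}\sC_v(\mathbb A)$. The construction applies equally, over $R/p$, if $T$ is replaced by a subquotient of $E[p]$.

Ultraproducts are exact, preserve flatness over Noetherian rings and commute with tensoring by finitely presented modules. These are therefore complexes of complete flat modules, and reduction modulo $\m^k$ recovers the $k$-th term of the limit. Modulo $\m$, their cohomology groups are ultraproducts of groups of bounded order and vanish in large degrees, since $|\Sigma_j|$ is bounded and $K$ is totally imaginary. By Nakayama's lemma each complex is thus homotopy equivalent to a bounded complex of finitely generated free modules. Cup products and local invariants pass to the limit, and the standard theorems of Galois cohomology \cite[Ch.\ VII, VIII]{NSW} have the following consequences.
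\begin{itemize}
\item[(P1)] The local and global Euler characteristic formulas hold, as do local duality and the duality between $\sC_{\mathrm c}$ and $\sC$. Indeed, each can be checked modulo $\m$.
\item[(P2)] For every $R$-algebra $B$, the local invariants identify $H^2(\sC(R(1))\otimes B)$ with the elements of $\bigoplus_{v\in\Sigma}B$ that have sum zero. This uses that $\Sigma_0$ generates the class group.
\item[(P3)] If $\kappa$ is a residue field of $R$, then a cochain in $\sC(\mathbb A)\otimes\kappa$ can be evaluated on $\GG$, by clearing denominators and taking limits, and it is determined by its values. In particular $H^1(\sC(\mathbb A)\otimes\kappa)$ embeds into $H^1(\GG,\mathbb A\otimes\kappa)$.
\end{itemize}

We define ideals of $R$ by
\[
\fb_v=\begin{cases}\big(\Psi(\tau_v)-1,\ \det(1-\phi_v\mid\TT)\det(1-\phi_v\mid\TT')\big)&\text{if }v\in\Sigma\setminus\Sigma_0,\\
\big(p,\ \Psi(\phi_v)-1\big)&\text{if }v\mid N.\end{cases}
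\]
An $R$-algebra $B$ is \emph{admissible} if $\fb_vB=B$ for all of these $v$, and a prime $\q$ is admissible if $R_\q$ is. For $v\in\Sigma\setminus\Sigma_0$, the Hochschild--Serre spectral sequence for inertia shows that $\fb_v^2$ annihilates the cohomology of $\sC_v(\TT)$, of $\sC_v(\TT')$ and of their analogues for subquotients of $E[p]$. These complexes therefore become acyclic over any admissible algebra.

The ring $R$ is reduced, and the only prime of height one that contains $p$ is the kernel $\fP$ of $R\to\F_p[\![X_1,\dots,X_n]\!]$. The irreducible components of $R$ are the regular rings $R_\chi=\Z_p[\chi][\![X_1,\dots,X_n]\!]$ for characters $\chi$ of $G$. We call $\chi$ \emph{primitive} if it ramifies at every prime divisor of $S$.

\begin{lem}\label{lem:adm}
The following primes are admissible:
\begin{itemize}
\item[(i)] the kernel of $R\to R_0\xrightarrow{\chi}\overline\Q_p$ for every $\chi$, and hence also every minimal prime;
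\item[(ii)] every prime of $R_\chi$ of height one that does not contain $p$, if $\chi$ is primitive;
\item[(iii)] $\fP$, if the level is generic.
\end{itemize}
\end{lem}

\begin{proof}
The places $v\mid N$ matter only in (iii), where $\Psi(\phi_v)\not\equiv1\bmod\fP$. Let $v\notin\Sigma_0$. In (i), the second generator of $\fb_v$ has non-zero image, by the Hasse bound if $v\mid S$ and by the definition of a direction otherwise. For (ii), it follows that $\fb_vR_\chi$ has height at least two if $v$ is auxiliary, whilst $\chi(\tau_v)\ne1$ if $v\mid S$. For (iii), note that $\Psi(\tau_v)\not\equiv1\bmod\fP$ if $v$ is auxiliary, that $\Psi(\phi_v)\bmod\fP$ is transcendental over $\F_p$ if $v\mid S$ is split, and that both determinants are congruent to $|E(\F_{\ell^2})|$ modulo $\m$ if $v=\ell\mid S$ is inert.
\end{proof}

\subsection{Selmer complexes}

Let $v\in\Sigma_0$, and put $d_v=[K_v:\Q_p]$ if $v\mid p$ and $d_v=0$ otherwise. Let $K_{v,i}$ be the layers of the unramified $\Z_p$-extension of $K_v$ and $\Lambda_v$ its Iwasawa algebra. We regard $R$ as a $\Lambda_v$-algebra via $\Psi$, so that $\sC_v(\TT)$ is quasi-isomorphic to the base change of $C^\bullet(K_v,T\otimes\Lambda_v)$. The latter complex has no $H^0$, and its $H^1$ contains the module of universal norms
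\[
\cU_v=\varprojlim_iE(K_{v,i})^\wedge,
\]
where $\wedge$ denotes $p$-adic completion. Fix a finite free resolution $U_v$ of $\cU_v[-1]$ and a chain map $U_v\to C^\bullet(K_v,T\otimes\Lambda_v)$ that induces this inclusion, and let $Z_v$ be its cone.

By Lang's theorem, the groups $E^0(K_{v,i})$ of points with non-singular reduction are cohomologically trivial (cf.\ \cite[\S\,4]{Mazur}). In particular, their elements are universal norms.

\begin{lem}\label{lem:local}
The module $\cU_v$ is isotropic for the local Tate pairing and has rank $d_v$. For every residue field $\kappa$ of $\Lambda_v$, the cohomology of $Z_v\otimes\kappa$ lies in degrees $0,1,2$. It lies in degrees $1,2$ unless $v\mid N$ and $\kappa$ is the residue field at the maximal ideal.
\end{lem}

\begin{proof}
Tate duality gives both the isotropy and an isomorphism
\[
H^1(Z_v)\cong\varprojlim_i\Hom(E(K_{v,i})^\wedge,\Z_p).
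\]
This module vanishes if $v\nmid p$. If $v\mid p$, then restriction to the subgroups of finite index $\exp(p^2\mathcal O_{K_{v,i}})$ embeds it into $\Lambda_v^{d_v}$. Since $H^1(K_v,T\otimes\Lambda_v)$ has rank $2d_v$, the rank of $\cU_v$ is at least $d_v$, and isotropy forces equality.

We have seen that $H^1(Z_v)$ is torsion-free. As $\Lambda_v$ is regular of dimension two, this proves the remaining claims, except for the last one at the maximal ideal when $v\nmid N$. In that case cohomological triviality identifies $U_v\otimes_{\Lambda_v}\Z_p$ with $E(K_v)^\wedge[-1]$. Hence $Z_v\otimes_{\Lambda_v}\Z_p$ has cohomology only in degrees $1$ and $2$ and its $H^1$ is torsion-free, which suffices.
\end{proof}

Following Nekov\'a\v r \cite{Nekovar}, we define the Selmer complex of the level to be
\[
C=\mathrm{Cone}\Big(\sC(\TT)\oplus\bigoplus_{v\in\Sigma_0}U_v\otimes_{\Lambda_v}R\longrightarrow\bigoplus_{v\in\Sigma_0}\sC_v(\TT)\Big)[-1].
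\]
It lies in exact triangles
\begin{equation}\label{eq:triangles}
C\to\sC(\TT)\to\bigoplus_{v\in\Sigma_0}Z_v\otimes R,\qquad
\sC_{\mathrm c}(\TT)\to C\to\bigoplus_{v\in\Sigma_0}U_v\otimes R\ \oplus\bigoplus_{v\in\Sigma\setminus\Sigma_0}\sC_v(\TT).
\end{equation}

\begin{prop}\label{prop:square}
The complex $C$ is square. Let $B$ be admissible, and for $v\in\Sigma_0$ write $\cF_v$ for the image of $\cU_v\otimes B$ in $H^1(\sC_v(\TT)\otimes B)$. Then the following claims are valid.
\begin{itemize}
\item[(i)] $H^1(C\otimes B)$ is the submodule of $H^1(\sC(\TT)\otimes B)$ cut out by the local conditions $\cF_v$.
\item[(ii)] $H^2(C\otimes B)$ is the cokernel of $\bigoplus_{v\in\Sigma_0}\cU_v\otimes B\to H^2(\sC_{\mathrm c}(\TT)\otimes B)$.
\item[(iii)] If $B$ is a field, then $\dim\cF_v-\dim H^0(\sC_v(\TT)\otimes B)=d_v$.
\end{itemize}
\end{prop}

\begin{proof}
Modulo $\m$, the groups $H^0(\sC(\TT))$ and $H^3(\sC_{\mathrm c}(\TT))$ become $E(K)[p]=0$ and its dual. By \eqref{eq:triangles} and Lemma \ref{lem:local}, the cohomology of $C\otimes R/\m$ therefore lies in degrees $1$ and $2$. Both $\sC(\TT)$ and $\bigoplus_vZ_v\otimes R$ have Euler characteristic $-2$, and so $C$ is square.

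If $B$ is admissible, then each $Z_v\otimes B$ can be represented by projective modules in degrees $1$ and $2$, and $\sC_v(\TT)\otimes B$ is acyclic for $v\notin\Sigma_0$. Claims (i) and (ii) now follow from \eqref{eq:triangles}. In (iii), the only cohomology groups of $U_v\otimes B$ are $H^0(\sC_v(\TT)\otimes B)$ and $\cF_v$, and its Euler characteristic is $-d_v$.
\end{proof}

\subsection{Heegner classes}

Shapiro's lemma identifies the Kummer class of $\beta_{SQ_j}$ with an element of the cohomology group $H^1(G_{K,\Sigma_j},T\otimes\Z_p[\Gamma_{SQ_j}])$. Applying $\Psi_j$ and $\Psi_j^{-1}$ to the coefficients and passing to the limit, we obtain classes
\[
z\in H^1(\sC(\TT)),\qquad z'\in H^1(\sC(\TT')).
\]
Let $p^k$ annihilate the $p$-parts of the geometric component groups of $E$. Then at each $v\in\Sigma_0$ the classes $p^kz$ and $p^kz'$ come from $\cU_v$, since this is true modulo every power of $\m$.

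Now let $B$ be admissible and $p$-torsion-free. Then $H^1(Z_v\otimes B)$ is $p$-torsion-free, and so $z$ belongs to $H^1(C\otimes B)$. Similarly $z'$ is orthogonal to each $\cF_v$, and so by Proposition \ref{prop:square}\,(ii) the global pairing with $z'$ defines an element of $H^2(C\otimes B)^*$. By a \emph{multiplier for the level} over $B$ we shall mean a multiplier for this pair $(z,z')$.

\begin{prop}\label{prop:change}
Let $\cL'$ be a level, and obtain $\cL$ from it by deleting some directions and replacing $S$ by a divisor. Let $R'\to R$ be the resulting surjection, and $B$ a $p$-torsion-free $R$-algebra that is admissible over $R'$. Then $\cL$ and $\cL'$ have the same multipliers over $B$, up to a unit of $R$.
\end{prop}

\begin{proof}
Let $C'$ be the Selmer complex of $\cL'$. By the localisation sequence, the cone of the inflation map $f\colon C\to C'\otimes R$ is square, and its $H^2$ is the sum of the modules $\TT(-1)/(1-\phi_v)$ over the deleted places $v$. For a split prime $\ell$ one has
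\[
\det(1-\phi_\lambda\mid\TT(-1))=-\ell^{-1}\sigma_\lambda^{-1}e_\ell,
\]
and the determinant at $\bar\lambda$ is obtained by applying $\#$. For an inert prime both the determinant and $e_\ell$ are units. Thus, if $e\in R$ is the (limit of the) product of the $e_\ell$ over the deleted primes, then the cone has determinant $ee^\#$ up to a unit. This element is invertible in $B$ by admissibility.

By \eqref{eq:norm}, the two classes of $\cL'$ specialise to $ez$ and $e^\#z'$. Global duality is compatible with enlarging the set of places, and so the claim follows from Lemma \ref{lem:alg}\,(ii).
\end{proof}

\section{Deforming Selmer classes}\label{sec:deform}

In this section we fix a generic level and an admissible prime $\q$ of height at most one, with residue field $\kappa$. If $\q\neq\fP$ we put $A=T$. If $\q=\fP$ we let $A$ be an irreducible $G_\Q$-subquotient of $E[p]$. Set
\[
W=A\otimes\kappa(\Psi^{-1}),\qquad W'=\Hom_\kappa(W,\kappa(1)).
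\]
We write $\langle\ ,\ \rangle$ for the pairing between these spaces, and $H^i(W)$, $H^i_v(W)$ for the cohomology of the complexes of \S\,\ref{sec:patched}.

The ideal generated by $(1+X_1)^2-1$ and $(1+X_2)^2-1$ has height two. We can therefore fix $\tau\in\{\tau_1,\tau_2\}$ that acts on $W$ and $W'$ by distinct scalars, neither of which is $1$. In particular $H^0(W)=H^0(W')=0$. Let $H\subseteq\GG$ be the subgroup of elements of $\ker(\Psi)$ that act trivially on $T$. It is stable under $g\mapsto\bar g$. Since $\tau$ is central in $\GG/H$, the groups $H^1(\GG/H,W)$ and $H^1(\GG/H,W')$ vanish. Hence restriction to $H$ is injective on $H^1(\GG,W)$ and $H^1(\GG,W')$.

\subsection{A commutator pairing}

For classes $x\in H^1(W)$ and $x'\in H^1(W')$, and elements $h_1,h_2\in H$, put
\[
\cB_{x,x'}(h_1,h_2)=\langle x(h_1),x'(h_2)\rangle-\langle x(h_2),x'(h_1)\rangle+\langle x(\bar h_1),x'(\bar h_2)\rangle-\langle x(\bar h_2),x'(\bar h_1)\rangle.
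\]

\begin{lem}\label{lem:pairing}
If $x\ne0$, then every subspace of $H^1(W')$ of dimension at least $\dim W$ contains a class $x'$ with $\cB_{x,x'}\neq0$.
\end{lem}

\begin{proof}
We first record two facts about $E[p]$. Let $\eta$ be the quadratic character of $K$.

If $p$ is odd, then $E[p]^{\mathrm{ss}}\not\cong E[p]^{\mathrm{ss}}\otimes\eta$. Otherwise $\eta$ would be unramified outside $Np$, so that $D=-p$, $p\geq7$ and $p\nmid N$. But the two characters of tame inertia at $p$ on $E[p]$ then have a ratio of order $p\pm1>2$ \cite[\S\,1.11]{Serre}, so they are not exchanged by $\eta$. It follows that a two-dimensional $A$ is absolutely irreducible for $G_K$, and that if $E[p]$ is reducible, then its two characters (whose ratio is odd) remain distinct on $G_K$.

If $p=2$, then $K\neq\Q(\sqrt{\Delta_E})$, since equality would force $D=-8$ and the minimal discriminant $\Delta_E$ to be odd. Hence $G_K$ and $G_\Q$ have the same image in $\mathrm{GL}_2(\F_2)$. As $E(K)[2]=0$, either this image is everything, or it has order three and $c$ acts trivially.

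The pairing $\cB_{x,x'}$ extends bilinearly to the $\kappa$-span $\mathcal V$ of the vectors
\[
\big(x(h),\ c\,x'(\bar h),\ x'(h),\ c\,x(\bar h)\big),\qquad h\in H.
\]
Each coordinate is the restriction of a cocycle on $\GG$, and so $\mathcal V$ is $\GG$-stable.

If $\dim W=1$, then $\GG$ acts on the four coordinates by four distinct characters. For any $x'\neq0$, the space $\mathcal V$ therefore contains the first and third coordinate lines, and these pair non-trivially.

If $\dim W=2$, we use the Weil pairing to identify $W'$ with $A\otimes\kappa(\Psi)$. The assignment $x'\mapsto(g\mapsto c\,x'(\bar g))$ is injective on cohomology. We can thus choose $x'$ such that the first two coordinates are linearly independent homomorphisms $H\to W$. The action of $\tau$ splits $\mathcal V$ as $\mathcal V_1\oplus\mathcal V_2$, with $\mathcal V_1\subseteq W^2$ and $\mathcal V_2=\{(cw_2,cw_1):(w_1,w_2)\in\mathcal V_1\}$. The resulting pairing of $\mathcal V_1$ with $\mathcal V_2$ is
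\[
\big((w_1,w_2),(w'_1,w'_2)\big)\longmapsto\langle w_1,cw'_2\rangle-\langle w_2,cw'_1\rangle\qquad\text{on }\mathcal V_1\times\mathcal V_1 .
\]
This is non-zero if $\mathcal V_1=W^2$, which is automatic if $W$ is absolutely irreducible. By Lemma \ref{lem:generic} and the facts above, the only other possibility is that $\q=\fP$, $p=2$, $c$ acts trivially and $\mathcal V_1$ is the graph of an element $\xi\notin\kappa$ of the field $\mathrm{End}_\GG(W)=\F_4\otimes\kappa$. The pairing is then $\tr(\xi)\langle w_1,w'_1\rangle$, and $\tr(\xi)\neq0$.
\end{proof}

\subsection{The choice of a direction}

Fix subspaces $\cF_v\subseteq H^1_v(W)$ for $v\in\Sigma_0$. Let $\Sel(W)\subseteq H^1(W)$ be the subspace that they cut out, and $\Sel(W')\subseteq H^1(W')$ the subspace cut out by their orthogonal complements. The local complexes at $\Sigma\setminus\Sigma_0$ are acyclic, and so the Poitou--Tate sequence that results from (P1) gives
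\begin{equation}\label{eq:GW}
\dim\Sel(W)-\dim\Sel(W')=\sum_{v\in\Sigma_0}\big(\dim\cF_v-\dim H^0_v(W)\big)-\dim W.
\end{equation}

Suppose we add a direction, with variable $X$ and limit character $\psi$. We call it \emph{neutral} for $\q$ if $\psi_j$ is trivial on the decomposition groups at $\Sigma_j$ for almost all $j$ and the prime $(\q,X)$ of $R[\![X]\!]$ is admissible. In this case $\q[\![X]\!]$ is also admissible. Moreover, over any $\kappa[\![X]\!]$-algebra $B$ the new local cohomology at $v\in\Sigma_0$ is $H^1_v(W)\otimes_\kappa B$. We write $\Sel(W_B)$ for the Selmer group at the new level that is defined by the conditions $\cF_v\otimes_\kappa B$. For $B=\kappa$ this is $\Sel(W)$.

The following result is the key step in the proof of Theorem \ref{thmB}.

\begin{prop}\label{prop:key}
Let $x\in\Sel(W)$ be non-zero, and assume $\dim\Sel(W')\geq\dim W$. Then there is a direction, neutral for $\q$, such that $x$ does not lift to $\Sel(W_{\kappa[X]/X^2})$. If $\q\neq\fP$, then it can be taken to be neutral for every admissible prime that does not contain $p$.
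\end{prop}

\begin{proof}
By Lemma \ref{lem:pairing} we can choose $x'\in\Sel(W')$ and $h_1,h_2\in H$ with $\cB_{x,x'}(h_1,h_2)\neq0$. We represent $x$ and $x'$ by cocycles. All local invariants of $x\cup x'$ vanish, so by (P2) there is a $1$-cochain $\epsilon$ in $\sC(R(1))\otimes\kappa$ with $d\epsilon=x\cup x'$.

Put $g=g_0$ if $\q\neq\fP$ and $g=g_0\tau_1$ if $\q=\fP$, and set $\gamma=h_1h_2h_1^{-1}h_2^{-1}$ and $g'=g\gamma$. Then $g-1$ and $\bar g-1$ are invertible on $W$ and $W'$. Indeed, in the first case their determinant is the non-zero constant $2-\tr(g_0)$, and in the second $1+X_1$ is transcendental over $\F_p$.

After clearing denominators, $x$, $x'$ and $\epsilon$ are represented modulo each $\m^k$ by sequences of continuous cochains. Let $F_j\supseteq K_{SQ_j}$ be a finite Galois extension of $\Q$ through which the $j$-th members of these sequences factor for all $k\le j$. We add the direction that Lemma \ref{lem:direction}\,(a) attaches to $g$, $g'$ and the fields $F_j$. On all data of the old level, Frobenius elements at the four new places then agree with $g$, $\bar g$, $g'$ and $\bar g'$. This gives the claims about neutrality.

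Suppose that $x$ lifts. We may represent a lift by a cocycle of the form $x+Xx_1$, and then $dx_1=\psi\cup x$. Hence
\[
\omega=x_1\cup x'+\psi\cup\epsilon
\]
is a $2$-cocycle with values in $\kappa(1)$. We compute its local invariants.

At a place $v\in\Sigma$ the character $\psi$ vanishes, so that $x_1$ is a cocycle. Its class lies in $\cF_v$ if $v\in\Sigma_0$ and is zero otherwise. The invariant of $\omega$ at $v$ is therefore zero.

At a new place with Frobenius element $\phi$, the cochains $x$, $x'$ and $\epsilon$ are unramified. Thus $x'=dw'$ locally, with $w'=(\phi-1)^{-1}x'(\phi)$, and
\[
\omega+d(x_1\cup w')=\psi\cup(\epsilon+x\cup w').
\]
Here $\epsilon+x\cup w'$ is an unramified cocycle whose value at $\phi$ is
\[
F(\phi)=\epsilon(\phi)+\big\langle x(\phi),\ \phi(\phi-1)^{-1}x'(\phi)\big\rangle .
\]
Conjugation by $c$ changes the sign of both $\psi$ and the tame character. Hence $\psi$ restricts to the tame character at both places above $\ell_j$, and to its negative at both places above $\ell'_j$. By local class field theory, the sum of all invariants of $\omega$ is therefore, up to sign,
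\[
F(g)+F(\bar g)-F(g\gamma)-F(\bar g\bar\gamma).
\]

Both $x$ and $x'$ are homomorphisms on $H$, and so vanish at $\gamma$. The relation $d\epsilon=x\cup x'$ then gives $F(g\gamma)=F(g)+\epsilon(\gamma)$ and
\[
\epsilon(\gamma)=\langle x(h_2),x'(h_1)\rangle-\langle x(h_1),x'(h_2)\rangle,
\]
and similarly for $\bar g$ and $\bar\gamma$. The sum of the invariants is thus $\pm\cB_{x,x'}(h_1,h_2)\neq0$. This contradicts (P2).
\end{proof}

\begin{lem}\label{lem:drop}
For a direction that is neutral for $\q$, the Selmer group at the prime $\q[\![X]\!]$ has dimension at most $\dim\Sel(W)$. The inequality is strict for a direction as in Proposition \ref{prop:key}.
\end{lem}

\begin{proof}
Put $O=\kappa[\![X]\!]$. The dimension in question is the rank of $\Sel(W_O)$. The module $H^1(W_O)$ is free because $H^0(W)=0$, and $\Sel(W_O)$ is the kernel of a map from it to a free module. Hence $\Sel(W_O)/X$ embeds into $H^1(W_O)/X\subseteq H^1(W)$. Its image consists of classes in $\Sel(W)$ that lift to $\Sel(W_{\kappa[X]/X^2})$.
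\end{proof}

If $\dim W=2$ and the $\cF_v$ are the conditions of Proposition \ref{prop:square}, then that result and \eqref{eq:GW} show that
\begin{equation}\label{eq:balanced}
\dim\Sel(W)=\dim\Sel(W')=\text{the corank of $C$ at $\q$}.
\end{equation}

\section{The proof of Theorem \ref{thmB}}\label{sec:proofB}

\subsection{Primes that do not contain $p$}

\begin{prop}\label{prop:char0}
Let $\cL$ be a generic level and $\q\neq\fP$ a prime of $R$ of height one. Then $\cL$ has a multiplier over the fraction field of $R_\q$ that belongs to $R_\q$.
\end{prop}

\begin{proof}
The ring $R_\q$ is a localisation of some $R_\chi$. By Proposition \ref{prop:change}, applied over its fraction field, we can remove from $S$ the primes at which $\chi$ is unramified. We therefore assume that $\chi$ is primitive, so that $\q$ is admissible.

Call a pair $(\cL,\q)$ on the component $\chi$ \emph{bad} if the claim fails for it. Suppose that $(\cL,\q)$ is bad, and that $\cL'$ is obtained by adding a direction that is neutral for $\q$. Put $R'=R[\![X]\!]$ and $\fQ=(\q,X)$. We claim that $(\cL',\q')$ is bad for some prime $\q'\subset\fQ$ of height one. If not, then $\cL'$ has a multiplier in the normal domain $R'_\fQ$, since a multiplier is unique if the adjugate is non-zero and can be taken to be $0$ otherwise. By Proposition \ref{prop:change}, setting $X=0$ then gives a multiplier for $\cL$ in $R_\q$. This proves the claim.

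Assume that bad pairs exist. Choose one for which the corank $s_0$ of $C$ at the generic point of $R_\chi$ is minimal and, subject to this, the corank $s$ at $\q$ is minimal. Since $z\neq0$ on this component one has $s_0\geq1$, and Lemma \ref{lem:alg}\,(i) implies $s\geq2$.

If $s_0\geq2$, we apply Proposition \ref{prop:key} at the generic point, as we may by \eqref{eq:balanced}. The resulting direction is neutral for $\q$, and by Lemma \ref{lem:drop} it lowers $s_0$. In view of the claim, this contradicts minimality. Hence $s_0=1$.

Let $a$ generate the free rank one module $H^1(C\otimes R_\q)$. It is a primitive vector, so its reduction $x\in H^1(C\otimes\kappa)$ is non-zero. Apply Proposition \ref{prop:key} to $\q$ and $x$, and let $(\cL',\q')$ be a bad pair provided by the claim. Over $R'_\fQ$ the new Selmer complex is represented by an $s\times s$ matrix $M'$, and $M'\bmod X$ represents $C\otimes R_\q$. The two coranks of $(\cL',\q')$ are at most $s_0$ and $s$, and so by minimality they are equal to $s_0$ and $s$. It follows that $M'=\pi M''$, where $\pi$ generates $\q'$ in the factorial ring $R'_\fQ$.

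Since $s_0<s$, the matrix $M'\bmod X$ is non-zero, and so $X\nmid\pi$. We regard $a$ as a vector with entries in $R_\q\subset R'_\fQ$. Then $M'a\equiv0\bmod X$, hence $M''a\equiv0\bmod X$, and hence $M'a\equiv0\bmod\pi X$. But $\pi X$ maps to zero in $\kappa[X]/X^2$. Thus $a$ defines a lift of $x$ to $\Sel(W_{\kappa[X]/X^2})$, contrary to our choice of direction.
\end{proof}

\subsection{The prime that contains $p$}

\begin{prop}\label{prop:charp}
There is a generic level for which $C$ has corank at most one at $\fP$.
\end{prop}

\begin{proof}
If $E[p]$ is irreducible for $G_\Q$, then we start from any generic level and apply \eqref{eq:balanced}, Proposition \ref{prop:key} and Lemma \ref{lem:drop} repeatedly.

Assume instead that $E[p]$ has a $G_\Q$-stable line $A_1$, with quotient $A_2$. Then $p$ is odd, since $E(K)[p]=0$. Let $0\to W_1\to W\to W_2\to0$ be the corresponding sequence at $\fP$. We endow $W_1$ with the preimages $\cF_{1,v}$, and $W_2$ with the images $\cF_{2,v}$, of the conditions $\cF_v$ of Proposition \ref{prop:square}. The corank of $C$ at $\fP$ is then at most $\dim\Sel(W_1)+\dim\Sel(W_2)$. Set
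\[
\delta_i=\sum_{v\in\Sigma_0}\big(\dim\cF_{i,v}-\dim H^0_v(W_i)\big).
\]
The exact sequences
\[
0\to H^0_v(W_1)\to H^0_v(W)\to H^0_v(W_2)\to\cF_{1,v}\to\cF_v\to\cF_{2,v}\to0
\]
combine with Proposition \ref{prop:square}\,(iii) to give $\delta_1+\delta_2=2$.

We claim that every term in each sum $\delta_i$ is non-negative. If $v$ is split, then $H^0_v(W_i)=0$ because the level is generic. If $v$ is not split, then $E$ has good reduction at $v$, and $\Psi(\phi_v)=1$ because the Artin symbol of $v$ in a ring class group has order at most two. The condition $\cF_{i,v}$ is then obtained by extension of scalars from the kernel of $H^1(K_v,A_i)\to H^1(K_v,E_i)$, where $E_1=E$ and $E_2=E/A_1$. By Lang's theorem this kernel contains the unramified classes, and these form a space of dimension $\dim H^0(K_v,A_i)$. This proves the claim.

We now apply Proposition \ref{prop:key} to $W_1$ and to $W_2$ for as long as this is possible. By Lemma \ref{lem:drop}, each step lowers one of the dimensions $\dim\Sel(W_i)$ and does not raise the other. We therefore reach a level at which, for each $i$, either $\Sel(W_i)$ or $\Sel(W_i')$ vanishes. Then \eqref{eq:GW} gives $\dim\Sel(W_i)=\max(0,\delta_i-1)$. Since $\delta_1,\delta_2\geq0$ and $\delta_1+\delta_2=2$, the sum of these two dimensions is at most one.
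\end{proof}

\subsection{Completion of the proof}

Fix a level as in Proposition \ref{prop:charp}, and let $M$ be a matrix for $C$. By Proposition \ref{prop:char0} there is a multiplier $u$ over the total quotient ring of $R$. It is unique in the total quotient ring of $\overline R=R/\mathrm{Ann}_R(\adj M)$. Propositions \ref{prop:char0} and \ref{prop:charp}, together with Lemma \ref{lem:alg}\,(i), show that it belongs to every localisation of $\overline R$ at a prime of height one. Now $\overline R$ is either zero or a power series ring over a $\Z_p$-free quotient of $R_0$, and so it is Cohen--Macaulay. We can therefore take $u\in R$.

The equality that defines $u$ holds over the localisation of $R$ at the set of elements whose image in $R_0[1/p]$ is a unit. Indeed, this ring is admissible by Lemma \ref{lem:adm}\,(i) and embeds into the total quotient ring. By Proposition \ref{prop:change}, the empty level therefore has a multiplier $u_0$ over $R_0[1/p]$ that belongs to $R_0$.

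From now on we work at the empty level, where patched cohomology is ordinary Galois cohomology. By Proposition \ref{prop:square}\,(i), the corank of $C$ at $I_G$ is at least $r_p$, since universal norms have finite index in $E(K_v)^\wedge$. By Lemma \ref{lem:alg}\,(iii), the entries of $u_0\cdot\adj(M)$ belong to $I_G^{r_p-1}$.

Since $E(K)[p]=0$, the complexes $\sC(\TT)$ and $\sC(\TT')$ are represented by complexes $Y$ and $Y'$ of finitely generated free $R_0$-modules in degrees $1$ and $2$. The triangles \eqref{eq:triangles} and global duality give chain maps
\[
C\to Y,\qquad\Hom_{R_0}(C,R_0)[-3]\to Y'
\]
that are defined over $R_0$. After inverting $p$, they send the vectors that correspond to $z$ and $z'$ to the classes $z\in H^1(Y)\subseteq Y^1$ and $z'\in H^1(Y')\subseteq Y'^1$. Hence
\begin{equation}\label{eq:final}
z\otimes z'\in I_G^{r_p-1}\cdot(Y^1\otimes_{R_0}Y'^1).
\end{equation}

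Set $y=\Tr_{K_S/L}\beta_S$ and $\mathcal E=E(L)\otimes\Z_p$. As $L/K$ is a $p$-extension, $\mathcal E$ is $\Z_p$-free. Shapiro's lemma identifies both $H^1(Y)$ and $H^1(Y')$ with $H^1(G_{L,\Sigma},T)$, with the action of $G$ inverted in the second case, and it identifies both $z$ and $z'$ with $y$. The inclusions $\mathcal E\subseteq H^1(Y)\subseteq Y^1$ have $\Z_p$-torsion-free cokernels, and the same is true for $Y'$.

Any $f,f'\in\Hom(\mathcal E,\Z_p)$ therefore extend to $Y^1$ and $Y'^1$. On applying to \eqref{eq:final} the $R_0$-linear maps $w\mapsto\sum_\sigma f(\sigma w)\sigma^{-1}$ and $w\mapsto\sum_\sigma f'(\sigma w)\sigma^{-1}$, we find that
\[
\Big(\sum_{\sigma\in G}f(\sigma y)\sigma^{-1}\Big)\Big(\sum_{\sigma\in G}f'(\sigma y)\sigma\Big)\in I_G^{r_p-1}.
\]
It follows that $\sum_{\sigma,\sigma'}\sigma y\otimes\sigma'y\otimes\sigma\sigma'^{-1}$ vanishes in $\mathcal E^{\otimes2}\otimes R_0/I_G^{r_p-1}$. Finally, the projection $\Z_p[\Gamma_S]\to R_0$ is bijective modulo every power of the augmentation ideal, and it sends $\theta_S(\beta_S,\beta_S)$ to the image of this sum. This proves Theorem \ref{thmB}.\qed

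\section{The proof of Theorem \ref{thmA}}\label{sec:proofA}

We write $w_d$ for the Atkin--Lehner involution attached to an exact divisor $d$ of $N$.

\begin{lem}\label{lem:cusp}
Assume that $p\nmid h_K$ and that $\varphi(w_d\infty)\notin pE(K)$ for some $d$. Then, for a suitable choice of $\n$, the element $\theta'(E,1)$ does not vanish to order $1$ over $\F_p$.
\end{lem}

\begin{proof}
Let $y(\n)=\Tr_{K_1/K}\alpha_1$. This is the sum of the images under $\varphi$ of the $h_K$ Heegner points of type $(\mathcal O_K,\n)$. The involution $w_d$ maps these points bijectively to those of type $(\mathcal O_K,\n')$, where $\n'$ is obtained from $\n$ by conjugating its prime factors above $d$ \cite[\S\S\,4, 5]{Gross}. Since $\varphi\circ w_d=\pm\varphi+\varphi(w_d\infty)$, one has
\[
y(\n')=\pm y(\n)+h_K\cdot\varphi(w_d\infty).
\]
Hence one of these two points, say $y$, does not belong to $pE(K)$. As $p\nmid[K_1:K]$, it does not belong to $pE(K_1)$ either. The augmentation $y\otimes y$ of the corresponding element $\theta'(E,1)$ is therefore non-zero in $(E(K_1)/p)^{\otimes2}$.
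\end{proof}

We use the following data from \cite{Cremona}. Each curve is optimal and has rank one over $\Q$.
\[
\begin{array}{c|c|c|c}
E&\text{equation}&E(\Q)_{\mathrm{tors}}&\deg\varphi\\\hline
\mathrm{65a1}&y^2+xy=x^3-x&\Z/2&2\\
\mathrm{91b1}&y^2+y=x^3+x^2-7x+5&\Z/3&4
\end{array}
\]
In both cases $X_0(N)$ has four cusps $w_d\infty$, and by the Manin--Drinfeld theorem they map to $E(\Q)_{\mathrm{tors}}$. To show that $r\geq2$, it is enough to find a point of infinite order over $K$, on $E$ or on an isogenous curve, whose $x$-coordinate is rational and whose $y$-coordinate is not. Indeed, complex conjugation acts on such a point by $-1$.

\subsection{The example at $2$}

Let $E=\mathrm{65a1}$ and $K=\Q(\sqrt{-311})$. As $-311$ is congruent to $1$, $4$ and $1$ modulo $3$, $5$ and $13$, these three primes split in $K$. Since $311$ is prime, $h_K$ is odd.

The equation of $E$ can be written as $(2y+x)^2=4x^3+x^2-4x$, and at $x=1/9$ the right-hand side is $-311/729$. The resulting point of $E(K)$ lies in the formal group of $E$ over $\Q_3$, and so it has infinite order. Thus $r\geq2$.

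A map of degree two cannot send all four cusps to $0$, and so some $\varphi(w_d\infty)$ has order two. The torsion subgroup of $E(K)$ embeds into $E(\F_3)$, which has order six, and hence this point does not belong to $2E(K)$. Lemma \ref{lem:cusp} therefore applies with $p=2$.

\subsection{The example at $3$}

Let $E=\mathrm{91b1}$ and $K=\Q(\sqrt{-66})$. One has $-66\equiv2^2\bmod7$ and $-66\equiv5^2\bmod13$. The reduced forms of discriminant $-264$ are
\[
(1,0,66),\ (2,0,33),\ (3,0,22),\ (6,0,11),\ (5,\pm4,14),\ (7,\pm4,10),
\]
so that $h_K=8$.

The point $Q=(1,0)$ of $E$ has order three, and by V\'elu's formulas $E/\langle Q\rangle$ is the curve
\[
(2y+1)^2=4x^3+(2x+13)^2 .
\]
At $x=-65/8$ the right-hand side is $-66\cdot(91/16)^2$. If $\mathfrak p$ is the prime of $K$ above $2$, then the resulting point lies in the subgroup of the formal group attached to $\mathfrak p^3$. This subgroup is torsion-free because $\mathfrak p$ has ramification index two. Thus $r\geq2$.

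The point $\varphi^*Q\in J_0(91)(\Q)$ is annihilated by $3$ and satisfies $\varphi_*\varphi^*Q=4Q=Q$. Ohta \cite{Ohta} has proved that, if $N$ is square-free and prime to $3$, then every rational torsion point of $J_0(N)$ of odd order is the class of a divisor supported on the cusps. It follows that some $\varphi(w_d\infty)$ is equal to $\pm Q$. If $Q$ belonged to $3E(K)$, then taking traces would produce a point of order nine in $E(\Q)$, which is impossible. Lemma \ref{lem:cusp} therefore applies with $p=3$, and the proof of Theorem \ref{thmA} is complete.\qed

\medskip
In both examples, since $r\geq2$, Kolyvagin's theorem \cite{Kolyvagin} implies that the non-zero point $y$ in the proof of Lemma \ref{lem:cusp} is a torsion point, as stated in the introduction.

\end{document}
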